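\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\begin{document}

\begin{center}
{\Large\bf $B_c$ lifetime with a resummed Darwin term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We complete the binding correction to charm decay in a weakly coupled $B_c$ meson through order $v^4$ by including the light-quark loop that accompanies the Darwin operator. For the dominant color structures we obtain the Darwin coefficient in closed form as a function of the gluon momentum. It is negative at every momentum, whereas the customary constant is positive. The same function gives the $(Z\alpha)^4\ln Z\alpha$, $(Z\alpha)^4$ and $(Z\alpha)^5$ terms in the decay rate of a bound muon, whose sum agrees with published partial-wave results within 1.5\%. Normalizing to $D$ decays and neglecting confinement, we estimate a $B_c$ lifetime of $0.51^{+0.21}_{-0.13}$ ps. The same normalization previously gave 0.33 ps, and the measured value is $0.510\pm0.009$ ps.
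\end{abstract}

This year the ATLAS Collaboration observed the vector partner of the $B_c$ and found the hyperfine splitting $\Delta M=64.5\pm1.4^{+1.0}_{-1.4}$ MeV \cite{ATLAS}. The mass of the $B_c$ is known to better than 1 MeV, and its width is $1.961\pm0.035$ ps$^{-1}$ \cite{PDG}. Most of this width is expected to come from the decay of the $c$ quark, which is strongly affected by its binding to the $\bar b$.

Several methods have been applied to the lifetime. Abd El-Hady, Lodhi and Vary \cite{ALV} obtained 0.46--0.47 ps with parameters from a Bethe-Salpeter model, treating the decaying quarks as free. Bigi \cite{Bigi} and Beneke and Buchalla \cite{BB} included binding through the operator product expansion (OPE). Aebischer and Grinstein updated this calculation and found $1.70\pm0.46$ and $2.40\pm0.42$ ps$^{-1}$ in two of their mass schemes \cite{AG1,AG2}. When they fixed the free-quark widths from $B$ and $D$ lifetimes, they obtained $3.03\pm0.54$ ps$^{-1}$, well above experiment \cite{AG2}.

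The most complete analysis is that of Dulibi\'c, Meli\'c and Ni\v{s}and\v{z}i\'c \cite{DMN}. It adds higher radiative corrections and the Darwin term of Refs.~\cite{LPR,King}, but keeps only valence four-quark matrix elements. The Darwin operator is known to mix with four-quark operators containing light quarks \cite{LPR,MMP}, so its contribution is incomplete without their non-valence matrix elements, the eye contractions.

In this paper we calculate the sum of the two effects. We also keep the full dependence on the gluon momentum, which in the $B_c$ is comparable with the charm mass. The calculation can be tested on muonic atoms. There the analytic rate was, to our knowledge, known only through $(Z\alpha)^2$ \cite{Uberall}, but accurate numerical values exist \cite{CDK}. The closest analytic work is that of Czarnecki and Davydov \cite{CD}, who reached $(Z\alpha)^4$ in a scalar model.

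We write $m=m_c$ and treat the decay products as massless in the binding corrections. At weak coupling the potential is $V=-a/r$ with $a=\frac43\alpha_s\sim v$. The wavefunction is $\psi\propto e^{-\gamma r}$, where $\gamma=m_ra\gg\Lambda_{\rm QCD}$ and $m_r$ is the reduced mass. Through order $v^4$ the OPE for the charm decay width has the form \cite{BB,DMN,King}
\begin{equation}
\Gamma_c=\Gamma_{\rm free}\,S+\frac{G_F^2m^5}{192\pi^3}
\Big[N_q(-2h+\phi_q d)+N_i(-10h+\phi_i d)\Big].
\label{ope}
\end{equation}
Here $\Gamma_{\rm free}$ is the free-quark width. The matrix element $S=\langle\bar cc\rangle/2M=1-\langle\bp^2\rangle/2m^2+\dots$ is kept unexpanded and contains the time dilation. In terms of the weak Wilson coefficients,
\[
N_q=2+3(C_1^2+C_2^2),\qquad N_i=2C_1C_2 .
\]
The chromomagnetic and Darwin matrix elements follow from $\Delta M=8\pi a|\psi(0)|^2/(3m_bm)$:
\begin{equation}
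h=\frac{3\Delta M}{2m},\qquad
d=\frac{\langle\nabla^2V\rangle}{2m^3}=\frac{2a\gamma^3}{m^3}=\frac{3m_b\Delta M}{4m^2}.
\label{hd}
\end{equation}

In an $S$ wave the covariant chromomagnetic parameter is $\mu_G^2/m^2=h-d$, and we have moved its second term into $\phi_q$ and $\phi_i$. The published Darwin coefficients, $6+8\ln(\mu_0^2/m^2)$ and $-34/3$ \cite{LPR,King}, then become
\begin{equation}
\phi_q=8+8\ln\frac{\mu_0^2}{m^2},\qquad \phi_i=-\frac43
\qquad\mbox{(no eye contraction)}.
\label{old}
\end{equation}
The scale $\mu_0$ is arbitrary and is customarily set equal to $m$.

In an eye contraction the light quarks close into a loop, which exchanges a gluon with the $\bar b$. The loop factor $1/16\pi^2$ cancels the phase-space enhancement of the four-quark operator, so the result is of the same order as $d$. The loop depends only on the gluon momentum $k$. The complete term can therefore be written
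\begin{equation}
\phi\,d=-\frac1{2m^3}\int\frac{d^3k}{(2\pi)^3}\,n(k)\,k^2V(k)\,\Phi(k),
\label{ff}
\end{equation}
where $n(k)$ is the Fourier transform of $|\psi|^2$.

We first determine $\Phi$ for the terms multiplying $N_q$. In these a color-singlet pair is emitted, after a Fierz transformation where necessary. The remaining quark takes over the color of the $c$ and moves in the same potential.

Since $\Phi$ does not depend on the state, we may find it in any convenient field. Set $m=1$ and $\kappa=k^2$, and put the heavy quark at rest in the weak potential $2V_0\cos\bk\cdot\bx$. With $u_0$ the spinor at rest, the Dirac equation gives
\begin{gather}
\Psi={\cal N}\Big[1-\frac{V_0}{\kappa}\sum_\pm(2\pm\boldsymbol\alpha\cdot\bk)e^{\pm i\bk\cdot\bx}\Big]u_0,\nonumber\\
{\cal N}^2=1-2V_0^2\,\frac{4+\kappa}{\kappa^2},\qquad E=1-\frac{4V_0^2}{\kappa}.
\label{state}
\end{gather}
The omitted second harmonics do not affect the rate at order $V_0^2$. In this state $S=\partial E/\partial m=1-4V_0^2/\kappa$ and $\frac12\langle\nabla^2V\rangle=4V_0^2$. If the rate relative to free decay is $1+2V_0^2F(k)$, then
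\begin{equation}
F=-\frac2\kappa+2\Phi .
\label{match}
\end{equation}
For $k\ll1$ this is the OPE matching condition. We use it to define $\Phi$ at all $k$.

Only one chirality enters the weak current, so two-component spinors suffice. By parity we may take the light-quark propagator to be
\[
G(\bl)=\frac{\omega+\bs\cdot\bl}{D},\qquad D=\omega^2-\bl^2+i0 .
\]
The singlet pair, of momentum $q$, supplies the tensor $q_\mu q_\nu-q^2g_{\mu\nu}$. It acts on a light-quark line $X$ as
\begin{equation}
K[X]=\bar qX\bar q+2q^2({\rm Tr}\,X-X),\qquad \bar q=q_0-\bs\cdot\mathbf q .
\end{equation}
The decay operator is $(8/\pi)\int d^4q\,K[{\rm Disc}\,X]$, integrated over $q_0>|\mathbf q|$ and $\omega=E-q_0>0$. Here Disc means $-\pi^{-1}{\rm Im}$ applied to the denominators. Without a potential this operator equals $\theta(E-|\bp|)(E^2-\bp^2)^2(E-\bs\cdot\bp)$.

Its expectation value in the state (\ref{state}) gives
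\begin{equation}
F=-\frac{4+\kappa}{\kappa^2}-\frac{10}{\kappa}
+\theta(1-k)\frac{(1-\kappa)^2(4-3\kappa)}{\kappa^2}-\frac2\kappa T_1+T_2 .
\label{F}
\end{equation}
The first three terms come from the normalization, the energy shift and the components of momentum $\pm\bk$. The last two have one and two potentials on the light line:
\begin{equation}
T_j=\frac8\pi\int d\omega\,d^3l\;n_j\,{\rm Disc}\,\frac1{D^jD'},\qquad
D'=\omega^2-(\bl+\bk)^2+i0,
\end{equation}
with $q=(1-\omega,-\bl)$. Let $P=\omega+\bs\cdot\bl$ and $P'=P+\bs\cdot\bk$. The numerators are $n_1=\frac12{\rm Tr}\,\{(2+\bs\cdot\bk)K[P'P]\}$ and $n_2=\frac12{\rm Tr}\,K[PP'P]$. With $u=\bl^2$, $y=\bl\cdot\bk$, $w=\omega-D$ and $Q=q^2=1-2\omega+D$, they are
\begin{align}
n_1&=2(w^2+u)+2y(1-D+w)+\kappa\omega Q+2y^2+2QB,\nonumber\\
B&=2(\omega^2+u)+2y(1-\omega)-\kappa\omega,\\
n_2&=\omega(w^2+u)+2w(u+y)+2Q\omega(\omega^2+3u+2y).\nonumber
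\end{align}

We change variables using $2y=D-D'-\kappa$, $d^3l=(\pi/2k)\,dD\,dD'$ and $x=2\omega$, and define
\begin{equation}
\ell=\ln\Big|\frac{x-k}{x+k}\Big|,\qquad
L=\ln\Big|\frac{1-k}{1+k}\Big|,\qquad
R=\ln\Big|\frac{1-\kappa}{\kappa}\Big| .
\end{equation}
There are two cuts, $T_j=T_j^A+\theta(1-k)T_j^B$. Cut $A$ is at $D=0$. Integrating over $|D'-D+\kappa|<2k\sqrt u$, we find
\begin{align}
T_1^A&=\frac2k\int_0^1dx\Big\{\big[3x^2-2x^3-\kappa(3-2x+\tfrac12x^2)+\tfrac12\kappa^2\big]\ell
+kx(\kappa-6+5x-2x^2)\Big\}\nonumber\\
&=\big(1-\tfrac{13}3\kappa\big)\frac Lk+\big(4\kappa-\tfrac23\kappa^2\big)R-5-\tfrac23\kappa,\\
T_2^A&=\frac2k\int_0^1dx\Big\{(x^3+x^2-3x+\kappa-\kappa x)\ell+\frac{x^2(3-2x)}k+2kx(1-x)\Big\}\nonumber\\
&\quad+\Big[(1-\kappa)\frac Lk-2\Big]\nonumber\\
&=\big(-\tfrac56+3\kappa+\tfrac12\kappa^2\big)\frac Lk-\tfrac83\kappa R+\frac1\kappa+\tfrac{11}3+\kappa .
\end{align}
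The double pole in $T_2^A$ acts as $\partial/\partial D$, and the term in square brackets comes from differentiating $\theta(Q)$.

Cut $B$ is at $D'=0$ and is open only for $k<1$. Writing $s=D$, we have
\begin{equation}
T_j^B=\frac2k\int_{-k}^k\frac{ds}{s^j}\int_{|s+\kappa|/k}^{1+s}dx\;n_j ,
\end{equation}
with the principal value or finite part taken at $s=0$. On this cut
\begin{align*}
n_1&=-2x^3+(3+3s-\tfrac12\kappa)x^2+(2\kappa-\tfrac12s+\tfrac12s\kappa-s^2)x
+\tfrac12\kappa^2-3\kappa-(3+\kappa)s-\tfrac32s^2,\\
n_2&=-x^4+(\tfrac32+s)x^3+(s+\kappa)x^2-\big[\tfrac32\kappa+(3+\kappa)s+\tfrac32s^2\big]x+s(s+\kappa).
\end{align*}
Splitting the range at $s=-\kappa$ gives
\begin{align}
T_1^B&=-3+\tfrac83\kappa+\tfrac13\kappa^2-\big(4\kappa-\tfrac23\kappa^2\big)\ln\kappa,\\
T_2^B&=-\frac1\kappa+\tfrac{14}3-\tfrac{11}3\kappa+\tfrac83\kappa\ln\kappa .
\end{align}
Both vanish at the threshold $k=1$. As $k\to0$ we find $T_1\to-10$ and $T_2\to10$. Gauge invariance requires these limits, because a constant potential turns $E^5$ into $(E-V)^5$.

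Equations (\ref{match}) and (\ref{F}) now yield our central result,
\begin{align}
2\Phi_q={}&-\frac4{\kappa^2}+\frac2\kappa+5+\kappa
+\Big(-\frac2\kappa+\frac{47}6+3\kappa+\frac{\kappa^2}2\Big)\frac Lk
-\Big(8+\frac{4\kappa}3\Big)R\nonumber\\
&+\theta(1-k)\Big[\frac4{\kappa^2}-\frac6\kappa+\frac{28}3-\frac{22\kappa}3
+\Big(8+\frac{4\kappa}3\Big)\ln\kappa\Big].
\label{Phi}
\end{align}
Its sign follows from the expansions
\begin{align}
\Phi_q&=\Big(8+\frac{4\kappa}3\Big)\ln\kappa-\frac{197}{45}\kappa-\frac4{35}\kappa^2
+\sum_{n\ge3}[-g(-n)]\kappa^n &&(k\le1),\label{small}\\
\Phi_q&=-\frac{18}{5\kappa}-\frac{334}{315\kappa^2}+\sum_{n\ge3}g(n)\kappa^{-n} &&(k\ge1),
\end{align}
where
\[
g(n)=\frac{2(8n^3+34n^2+39n+18)}{n(n+1)(4n^2-1)(4n^2-9)} .
\]
Every term in the two sums is positive. Since $\Phi_q(1)=2-\frac{28}3\ln2$, the sums are at most $0.03\,\kappa^3$ and $0.2\,\kappa^{-3}$ respectively. Hence $\Phi_q(k)<0$ for all $k$.

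This fixes the sign of Eq.~(\ref{ff}) for any potential with $V(k)\le0$. For such a potential, replacing $\psi(\bp)$ by $|\psi(\bp)|$ cannot raise the energy. The ground state thus has $\psi(\bp)\ge0$ and $n(k)\ge0$, so $\phi_qd$ is negative.

The limit $\Phi_q\to8\ln\kappa$ can be checked against earlier work. For a final quark of mass $m_q$ with $k\ll m_q\ll m$, the known coefficient \cite{GK,LPR} is $\frac{40}3+8\ln m_q^2$ in our convention. The light-quark loop is a vacuum polarization, so passing to $k\gg m_q$ replaces $\ln m_q^2$ by $\ln\kappa-\frac53$. The constants cancel, in agreement with Eq.~(\ref{small}).

We turn to the term multiplying $N_i$. It has a single color line, so one gluon couples to the two light quarks and the antiquark with relative charges $1$, $1$ and $-1$. Each quark contributes $T_1$. When the gluon couples to the antiquark, the two quarks form a scalar pair. Then $K[X]=6q^2({\rm Tr}\,X-X)$, with the factor 6 fixed by the free rate, and $n_1=6QB$. The same two cuts give
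\begin{equation}
\bar T_1=(1-6\kappa-3\kappa^2)\frac Lk+8\kappa R-5-6\kappa
+\theta(1-k)\big[-3-2\kappa+5\kappa^2-8\kappa\ln\kappa\big].
\end{equation}
At small $k$,
\[
T_1\simeq-10+10\kappa-8\kappa\ln\kappa,\qquad
\bar T_1\simeq-10+\tfrac{10}3\kappa-16\kappa\ln\kappa .
\]
The terms with two potentials again sum to 10 in this limit, by gauge invariance. Equations (\ref{match}) and (\ref{F}) then give $\Phi_i\to10-(2T_1-\bar T_1+10)/\kappa=-20/3$. The logarithm cancels in this channel.

For the Coulomb ground state $n(k)=(1+\kappa/b^2)^{-2}$, where $b=2\gamma/m$. Equation (\ref{ff}) becomes the average
\begin{equation}
\phi=\frac{4b}\pi\int_0^\infty\frac{k^2\,\Phi(k)\,dk}{(k^2+b^2)^2}.
\label{avg}
\end{equation}
With this weight $\langle\kappa^s\rangle=(2/\pi)b^{2s}\Gamma(\frac32+s)\Gamma(\frac12-s)$, so $\langle\ln\kappa\rangle=2\ln b+2$. The complete coefficients of order $v^4$, which replace Eq.~(\ref{old}), are therefore
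\begin{equation}
\phi_q=16\Big(1+\ln\frac{2\gamma}m\Big),\qquad \phi_i=-\frac{20}3 .
\label{new}
\end{equation}
They contain neither $\mu_0$ nor any new hadronic parameter.

The next term in $\phi_q$ is $(4b/\pi)I$, where $I=\int_0^\infty dk\,(\Phi_q-8\ln\kappa)/\kappa$. We evaluate $I$ term by term, using the analytic continuations of
\[
\int_0^\infty k^{s-1}L\,dk=-\frac\pi s\tan\frac{\pi s}2,\qquad
\int_0^\infty k^{s-1}R\,dk=\frac\pi s\cot\frac{\pi s}2 .
\]
In the first line of Eq.~(\ref{Phi}) only $3\kappa L/k$ survives, and it contributes $-3\pi^2/2$ to $2I$. The second line contributes $-512/15$. Averaging also the terms of order $\kappa$ in Eq.~(\ref{small}), we obtain
\begin{equation}
\phi_q=16(1+\ln b)-\Big(3\pi+\frac{1024}{15\pi}\Big)b+\Big(\frac{157}{15}-8\ln b\Big)b^2+O(b^3).
\label{series}
\end{equation}

For a static abelian source the term linear in $b$ is also exact. At $k\sim m$ the integrand of Eq.~(\ref{ff}) reduces to $2|\psi(0)|^2V(k)^2\Phi_q$. By Eq.~(\ref{match}) this is the forward amplitude for two hard exchanges, less the part already counted in $S$. The same construction is standard for the Lamb shift \cite{EGS}.

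No other contribution arises at this order. A third hard exchange costs another power of $a$. The dimension-six loop with two soft exchanges vanishes by Furry's theorem and parity. Higher operators need two more derivatives or another electric field, and enter at order $a^6$.

A muon bound to a point nucleus is such a system, with $a=Z\alpha$, $S=\sqrt{1-a^2}$, $h=0$, $d=2a^4$ and $b=2a$. For a massless electron its rate is
\begin{equation}
\frac{\Gamma}{\Gamma_{\rm free}}=1-\frac{a^2}2+\Big(32\ln2a+\frac{255}8\Big)a^4
-\Big(12\pi+\frac{4096}{15\pi}\Big)a^5+\dots,
\label{muon}
\end{equation}
up to terms of order $a^6$ times logarithms.

Table \ref{t1} compares this formula with the partial-wave results of Ref.~\cite{CDK}. No parameter is adjusted, and the agreement is within 1.5\% for all six nuclei. The negative correction seen in that work thus begins at $a^4\ln a$, and there is no $a^3$ term. Equation (\ref{old}) with $\mu_0=m$ gives the wrong sign.

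\begin{table}[htb]
\caption{The deficit $1-a^2/2-\Gamma/\Gamma_{\rm free}$ for a bound muon, in units of $10^{-6}$. Reference \cite{CDK} allows for the electron mass and quotes an accuracy of 1--10 units. The last column includes the $b^2$ term, which is only part of order $a^6$.}
\label{t1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$Z$ & Partial waves & Eq.~(\ref{old}) & This work & This work & This work\\
 & Ref.~\cite{CDK} & $\mu_0=m$ & through $a^4$ & through $a^5$ & Eq.~(\ref{series})\\
\hline
4 & 45 & $-12$ & 43 & 45 & 45\\
5 & 99 & $-28$ & 92 & 100 & 99\\
6 & 188 & $-58$ & 169 & 189 & 188\\
7 & 322 & $-108$ & 280 & 323 & 319\\
8 & 506 & $-184$ & 428 & 513 & 504\\
9 & 757 & $-295$ & 615 & 768 & 751\\
\hline
\end{tabular}
\end{center}
\end{table}

We now apply these results to the physical $B_c$. This step is an estimate, because the meson is not far into the weak-coupling regime. The parameters are listed in Table \ref{t2}.

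The values of $h$ and $d$ follow from Eq.~(\ref{hd}) and the ATLAS splitting, and we assign 25\% to $d$ for mass and radiative uncertainties. The relation $\gamma^3=\pi f_{B_c}^2M/12$ gives $\gamma=0.67$ GeV for the lattice value $f_{B_c}=427$ MeV \cite{lattice}, and 0.74 GeV for the potential-model value 500 MeV \cite{EQ}. The range of $S$ covers both $\langle\bp^2\rangle=\gamma^2$ and the kinetic energy of 0.37 GeV used in Ref.~\cite{BB}.

\begin{table}[htb]
\caption{Parameters for the $B_c$. The Wilson coefficients are from Ref.~\cite{King}.}
\label{t2}
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$m_c,\ m_b$ (GeV) & $1.4,\ 4.8$ & $S$ & $0.84\pm0.05$\\
$\gamma$ (GeV) & $0.70\pm0.05$ & $h$ & $0.069$\\
$C_1,\ C_2$ & $1.19,\ -0.40$ & $d$ & $0.12\pm0.03$\\
\hline
\end{tabular}
\end{center}
\end{table}

These values give $b=1$, where Eq.~(\ref{series}) reads $16-31.2+10.5+\dots$. Truncation at order $v^4$ therefore fails for charm, even with the complete coefficient, and we keep the whole integral (\ref{avg}).

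At $b=1$ the first line of Eq.~(\ref{Phi}) is integrated by residues and the second by partial fractions, taking finite parts at $k=0$. Against the weight $\kappa/(1+\kappa)^2$ they give $\frac{23}6\pi-\pi\ln2$ and $\frac{10}3\pi-\frac{62}3-4{\cal G}$, where ${\cal G}$ is Catalan's constant. Hence
\begin{equation}
\phi_q(b=1)=\frac{43}3-2\ln2-\frac{124+24{\cal G}}{3\pi}=-2.54 .
\end{equation}
We assign 50\% to this number. The resummation omits recoil, radiative and non-abelian terms at order $v^5$, and it is partial beyond that order. We have not resummed $\phi_i$, and we use half of its value in Eq.~(\ref{new}) with a 100\% error.

Let $H_q=S-2h+\phi_qd$ and $H_i=S-10h+\phi_id$. The bound charm quark then decays more slowly than a free one by the factor
\begin{equation}
H=\frac{N_qH_q+N_iH_i}{N_q+N_i}=0.50\pm0.22 .
\end{equation}
The error combines in quadrature 0.20 from $\phi_qd$, 0.07 from $\phi_i$, 0.05 from $S$, and the whole net magnetic term, 0.05.

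For the normalization we follow Ref.~\cite{AG2}. There the $D$ lifetimes require $\Gamma_{\rm free}\simeq1.17+1.2=2.37$ ps$^{-1}$, with an uncertainty of about 0.33 ps$^{-1}$. We remove this width and its binding correction, $-0.10$ ps$^{-1}$, from their total of 3.03 ps$^{-1}$. That leaves 0.76 ps$^{-1}$ for $\bar b$ decay, annihilation and Pauli interference.

We give this remainder an error of 0.10 ps$^{-1}$. This allows for the Darwin term in $\bar b$ decay, whose relative size is suppressed by $(m_c/m_b)^3$. Adding $H\Gamma_{\rm free}$ gives $\Gamma(B_c)=1.95\pm0.56$ ps$^{-1}$.

Here the terms in $h$ and $d$ have been scaled with the full $\Gamma_{\rm free}$, although their radiative corrections are not included. Scaling them with the perturbative part alone, 1.17 ps$^{-1}$, raises the width by 0.4 ps$^{-1}$. We include this shift in the upper error in Table \ref{t3}.

\begin{table}[htb]
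\caption{Width and lifetime of the $B_c$. The row for Eq.~(\ref{old}) uses our inputs and normalization; it is not the prediction of Ref.~\cite{DMN}.}
\label{t3}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $H_q$ & $H$ & $\Gamma$ (ps$^{-1}$) & $\tau$ (ps)\\
\hline
Free quarks, model masses \cite{ALV} & 1 & 1 & 2.1--2.2 & 0.46--0.47\\
OPE normalized to $B$ and $D$ \cite{AG2} & & & $3.03\pm0.54$ & 0.33\\
Eq.~(\ref{old}) with $\mu_0=m_c$ & 1.66 & 1.94 & 5.4 & 0.19\\
This work & 0.40 & 0.50 & $1.95^{+0.69}_{-0.56}$ & $0.51^{+0.21}_{-0.13}$\\
Experiment \cite{PDG} & & & $1.961\pm0.035$ & $0.510\pm0.009$\\
\hline
\end{tabular}
\end{center}
\end{table}

Semileptonic decay offers a test that involves neither $\phi_i$ nor the nonleptonic normalization. Reference \cite{AG2} gives free widths of 0.166 and 0.268 ps$^{-1}$ per lepton flavor in two mass schemes. Multiplying by $H_q$, we obtain 0.07--0.11 ps$^{-1}$, while Eq.~(\ref{old}) gives 0.28--0.45 ps$^{-1}$.

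The $B_s$ and $B_s^*$ channels should dominate this rate. For their sum, the six calculations collected in Ref.~\cite{Kiselev} range from 0.05 to 0.19 ps$^{-1}$, and four of them lie between 0.07 and 0.11 ps$^{-1}$.

The closeness of our central lifetime to experiment is accidental. Our errors are assigned rather than derived, and they are no smaller than those of Refs.~\cite{AG1,AG2}, which did not contain the full Darwin term.

The errors also exclude confinement, whose effect could be large. A linear vector potential of slope 0.18 GeV$^2$ inserted in Eq.~(\ref{ff}) would contribute about $-0.9$. Most of this comes from $k<0.5$ GeV, where the light-quark loop is not perturbative and the formula does not apply. A nonperturbative treatment of that region remains open.

In conclusion, we have completed the binding correction to charm decay in a weakly coupled $B_c$ through order $v^4$ and removed its dependence on the scale $\mu_0$. For the dominant channels we found the Darwin form factor in closed form and showed that it is negative. It carries the bound-muon rate from order $(Z\alpha)^2$ to $(Z\alpha)^5$, in agreement with independent numerical results. In the $B_c$ it changes the Darwin coefficient from $+8$ to about $-2.5$, which is enough to remove the excess width found when the $B_c$ is normalized to $B$ and $D$ decays.

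\end{document}
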